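\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Y}{\mathcal Y}
\newcommand{\G}{\mathscr G}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\Span}{\operatorname{span}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Nonradial stability by comparison arguments]
{Nonradial stability of large-index Keller--Segel blow-up profiles by comparison arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Keller--Segel system, self-similar blow-up, nonradial stability, maximum principle, stable manifold}

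\begin{document}

\begin{abstract}
Li, Sun and Zhang recently found the unstable spectrum of the large-index self-similar profiles of the three-dimensional Keller--Segel equation, and proved that these profiles are stable with finite codimension under nonradial perturbations. We give a short, self-contained proof of both results. It needs no asymptotic expansion of the profiles.

One positive barrier gives the sharp spectral bound $1/4$ in all angular degrees $l\ge2$. A Gaussian barrier handles $l=1$, and Sturm comparison with the profile itself gives the radial gap. Nonlinear stability then follows from the implicit function theorem in $L^2$, without modulation or energy estimates. The stable manifold is $C^1$, and the profile can be centered at the blow-up point for all times.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

The parabolic--elliptic Keller--Segel equation
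\begin{equation}\label{KS}
 u_t=\Delta u+\nabla\cdot(u\nabla\Delta^{-1}u),\qquad x\in\R^3,
\end{equation}
describes a diffusing density that attracts itself \cite{KS}. The function $(T-t)^{-1}U(x/\sqrt{T-t})$ solves \eqref{KS} when
\begin{equation}\label{U}
 \Delta U-\tfrac12\Lambda U+\nabla\cdot(U\nabla\Delta^{-1}U)=0,
 \qquad \Lambda=2+y\cdot\nabla .
\end{equation}
Its blow-up is of type~I, meaning that $(T-t)\|u(t)\|_\infty$ stays bounded.

\emph{Profiles.} Equation \eqref{U} has the singular solution $2|y|^{-2}$, an explicit smooth positive solution, and infinitely many other smooth radial solutions. The latter were obtained by shooting in \cite{HMV,BCKSV,NS} and by matching in \cite{NWZ}.

\emph{Stability.} The explicit profile is stable under radial perturbations by Glogi\'c and Sch\"orkhuber \cite{GS}, and under general perturbations by Li and Zhou \cite{LZ}. Collot and Zhang \cite{CZ} proved finite-codimensional radial stability of the higher profiles. Li, Sun and Zhang \cite{LSZ} removed the symmetry assumption for the matched profiles of large index. To our knowledge theirs is the only earlier proof of the theorems below. Our purpose is to give a simpler one.

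\subsection{Main results}

A radial profile is determined by its reduced mass $\Phi(r)=\frac1{2r^3}\int_0^rU(r')r'^2dr'$. We have $U=6\Phi+2r\Phi'$ and $P:=\partial_r\Delta^{-1}U=2r\Phi$, and \eqref{U} becomes
\begin{equation}\label{Phi}
 \Phi''+\Big(\frac4r-\frac r2\Big)\Phi'-\Phi+6\Phi^2+2r\Phi\Phi'=0 .
\end{equation}
We call a sequence $(\Phi_n)$ of smooth radial solutions on $[0,\infty)$ \emph{admissible} if
\begin{equation}\label{adm}
 \Phi_n(0)\to+\infty,\qquad \sup_{r\ge1}|r^2\Phi_n(r)-1|\to0 .
\end{equation}
The matched profiles of \cite{NWZ,LSZ} are admissible by their construction. Let $N_n$ be the number of zeros of $\Lambda\Phi_n$ in $(0,\infty)$.

\begin{proposition}[Existence of profiles]\label{P1}
There is an admissible sequence $(\Phi_n)_{n\ge n_*}$ with $N_n=n$. All zeros of $\Lambda\Phi_n$ are simple.
\end{proposition}

The linearization at $U_n=6\Phi_n+2r\Phi_n'$ is the operator
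\[
 L_nf=-\Delta f+\tfrac12\Lambda f-2U_nf-\nabla\Delta^{-1}U_n\cdot\nabla f-\nabla U_n\cdot\nabla\Delta^{-1}f
\]
on $L^2(\R^3)$. Its domain is
\[
 \Y=\{f\in H^2(\R^3):\Lambda f\in L^2\},\qquad \|f\|_\Y=\|f\|_{H^2}+\|\Lambda f\|_2 .
\]

\begin{theorem}[Unstable spectrum]\label{T1}
Let $(\Phi_n)$ be admissible and let $n$ be large. There are $\delta_n>0$ and $\mu_{1,n}>\dots>\mu_{N_n,n}>1$ such that
\[
 \spec(L_n)\cap\{\Re z<\delta_n\}=\{-\mu_{1,n},\dots,-\mu_{N_n,n},-1,-\tfrac12\}.
\]
The eigenvalues $-\mu_{j,n}$ and $-1$ are algebraically simple, with real radial eigenfunctions $\phi_{j,n}$ and $\Lambda U_n$. The eigenvalue $-\frac12$ is semisimple, with eigenspace $\Span\{\partial_1U_n,\partial_2U_n,\partial_3U_n\}$. Hence the unstable spectral subspace $E_n^{\rm u}$ has dimension $N_n+4$.

In angular degree one, $-\frac12$ is the only spectral point with $\Re z<\frac14$. In each degree $l\ge2$, the spectrum lies in $\{\Re z\ge\frac14\}$ and contains $\frac14+i\R$.
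\end{theorem}

Let $\Pi_n$ be the Riesz projection onto $E_n^{\rm u}$. In spaces of real functions, put
\[
 V_n=\Y\cap\ker\Pi_n,\qquad E_n^{\rm geo}=\Span\{\Lambda U_n,\partial_1U_n,\partial_2U_n,\partial_3U_n\}.
\]
Equivalently, $V_n$ consists of the functions in $\Y$ orthogonal to the $N_n+4$ unstable eigenfunctions of $L_n^*$, which is the definition in \cite{LSZ}.

\begin{theorem}[Finite-codimensional stability]\label{T2}
Let $(\Phi_n)$ be admissible and let $n$ be large. There are $\gamma>0$, a ball around $0$ in $V_n$, and a Lipschitz $C^1$ map $c_n$ from this ball to $\R^{N_n}$, with $c_n(0)=0$ and the following property. For each $v_0$ in the ball there are $T\in(0,\infty)$ and $x_*\in\R^3$ such that the solution of \eqref{KS} with datum
\begin{equation}\label{data}
 u_0=U_n+v_0+\sum_{j=1}^{N_n}c_{j,n}(v_0)\phi_{j,n}
\end{equation}
belongs to $C([0,T);H^2)$ and satisfies
\[
 u(t,x)=\frac1{T-t}\,[U_n+\widetilde u(t)]\Big(\frac{x-x_*}{\sqrt{T-t}}\Big),
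 \qquad \|\widetilde u(t)\|_{H^2}\le C(T-t)^\gamma .
\]
In particular $u$ has a type~I blow-up at time $T$ and at the point $x_*$.
\end{theorem}

\begin{corollary}[Free center and scale]\label{C1}
The map $c_n$ extends to a ball in $V_n\oplus E_n^{\rm geo}$, with the same conclusions. The data \eqref{data} then form a $C^1$ graph of codimension $N_n$ in $\Y$. Near $U_n$, this graph is obtained from the graph over $V_n$ by small translations and dilations.
\end{corollary}

\subsection{Comments on the results}

\emph{Relation to \cite{LSZ}.} These statements contain Proposition~1.1, Theorems~1.2 and~1.3, and Corollary~1.5 of \cite{LSZ}, together with the sharp bound for $l\ge2$ proved there. The moving center $x(t)$ of that paper can be taken constant. Remark~\ref{label} recovers $N_n=n+N_0$ for their labelling of the matched profiles. No lemma of \cite{LSZ} or \cite{NWZ} is used in our proofs.

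\emph{What is simpler.} The proof in \cite{LSZ} uses refined inner and outer expansions, Kummer functions, polynomial positivity certificates for $l=1,2$, and a localization argument for a nonlocal quadratic form when $l=2$. Its nonlinear part uses asymptotics of the adjoint modes, modulation, a modified energy, a Brouwer argument, and separate arguments for the Lipschitz dependence and for the corollary. We need none of these.

\emph{Ideas taken from earlier work.} The reduced mass and the radial Sturm--Liouville problem come from \cite{BCKSV,GS,CZ}. The phase plane in Lemma~\ref{core} is the classical one of the isothermal sphere; its Lyapunov function and the first two bounds of that lemma also appear in \cite{LSZ}. Proposition~\ref{P1} is a shooting argument in the tradition of \cite{HMV,BCKSV,NS}, using Wa\.zewski's principle. Comparing inner and outer phases to get a radial gap follows \cite{CRS,LSZ}. Our unknown $\psi$ in degree one is, up to a weight, the wave operator transform of \cite{LZ}, which goes back to \cite{LWZ}. Bounding complex eigenvalues by a positive supersolution is a classical device \cite{PW}. Compact perturbation of the free semigroup, and the choice of $T$ and $x_*$ in place of modulation, are as in \cite{GS,LZ}. Constructing a stable manifold in a space of orbits is Irwin's method \cite{Irwin}. The new ingredients are the barriers of Sections~\ref{s:one} and~\ref{s:high} and the use of $r^2\Phi_n-1$ as a Sturm comparison function.

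\subsection{Strategy of the proof}\leavevmode

\smallskip\noindent\textbf{Step 1. The profiles.} A Lyapunov function and an integrating factor show that $U_n$ is a small \emph{relative} perturbation of a rescaled steady state on all of $\R^3$.

\smallskip\noindent\textbf{Step 2. The spectrum.}
\begin{itemize}
\item \emph{Degree $l=0$.} The function $q=r^2\Phi_n-1$ almost solves the eigenvalue equation at $0$ away from the origin, and $rq'$ solves it exactly at $-1$. Their zeros interlace, and this leaves no room for an eigenvalue in $(-1,0]$.
\item \emph{Degree $l=1$.} A Wronskian solves a local equation whose potential $2\Phi_n$ is positive, and large in the core. The barrier $e^{-r^2/8}$ forces the Wronskian to vanish.
\item \emph{Degrees $l\ge2$.} We bound the Newton kernel by its absolute value. The resulting operator has the supersolution $-rQ'+A/r$, where $Q$ is the rescaled steady state.
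\end{itemize}

\noindent\textbf{Step 3. The nonlinear problem.} Equation \eqref{KS} is well posed in $L^2$, and translations and dilations are $C^1$ from $\Y$ to $L^2$. We can therefore solve for the orbit, $T$, $x_*$ and $c_n$ at once. The $H^2$ bound comes from parabolic smoothing.

\smallskip
\emph{Organization of the article.} Sections~\ref{s:prof}, \ref{s:spec} and~\ref{s:nl} carry out these three steps.

\subsection{Notations}

We usually omit the index $n$. A dot denotes $r\partial_r$. To a solution of \eqref{Phi} we attach
\begin{gather*}
 p=rP,\qquad h=r^2U,\qquad a=-r^3U',\qquad k=-2r^3\Phi',\qquad \beta=h/p,\\
 q=r^2\Phi-1,\qquad b=p-1-\frac{r^2}2,\qquad
 \rho=\frac1r\exp\Big(\int_0^rP-\frac{r^2}4\Big).
\end{gather*}
Equation \eqref{Phi} is equivalent to $P'+2P/r=U$, $U'=-UP+\frac12(rU-P)$. This gives
\begin{gather}
 p=2+2q,\quad h=p+2\dot q,\quad k=3p-h,\quad a=hp-r^2\dot q,\quad \dot q=r^2\Lambda\Phi,\label{ids}\\
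 \ddot q+b\dot q+pq=0,\qquad \dot\rho=b\rho,\label{qeq}\\
 \dot p=p(\beta-1),\qquad \dot\beta=\beta(3-\beta-p)+\tfrac12r^2(\beta-1).\label{sys}
\end{gather}
The singular solution $\Phi=r^{-2}$ has $q=0$ and $(p,h,a,k)=(2,2,4,4)$.

\section{Asymptotics of the profiles}\label{s:prof}

For a solution that is regular at the origin with $\Phi(0)>0$, set $\kappa=(6\Phi(0))^{-1/2}$ and $\sigma=r/\kappa$. Then $G(\sigma)=\kappa^2\Phi(\kappa\sigma)$ solves
\begin{equation}\label{resc}
 G''+\frac4\sigma G'+6G^2+2\sigma GG'=\frac{\kappa^2}2\Lambda G,\qquad G(0)=\frac16,\quad G'(0)=0 .
\end{equation}
Multiplying by $\sigma^4$ and integrating turns a problem of this type into a Volterra equation. Its solution is therefore unique, and depends smoothly on parameters in $C^2$ on compact intervals of existence.

\subsection{The universal inner profile}

Let $\bar Q$ solve \eqref{resc} with $\kappa=0$. Put $Q=6\bar Q+2\sigma\bar Q'$ and $\bar P=2\sigma\bar Q$. Define $\bar p,\bar h,\bar a,\bar k,\bar\beta$ from $\bar Q$ and $\sigma$ in the same way as the unbarred quantities. They satisfy \eqref{ids} and \eqref{sys} without the terms containing $r^2$. In particular $\bar a=\bar p^2\bar\beta$.

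\begin{lemma}[Bounds for the core]\label{core}
The solution $\bar Q$ is global, and $(\bar p,\bar\beta)\to(2,1)$ as $\sigma\to\infty$. The functions $\bar p/\sigma^2$, $\bar h/\sigma^2$, $\bar a/\sigma^4$, $\bar k/\sigma^4$ are continuous and positive on $[0,\infty)$. Moreover
\begin{equation}\label{corebd}
 3-\bar\beta>\tfrac35\bar p,\qquad \bar p<\tfrac{10}3,\qquad
 I:=\sigma^{-3}\int_0^\sigma\bar a(\sigma')\sigma'^2d\sigma'\le\tfrac87\bar p .
\end{equation}
\end{lemma}

\begin{proof}
From $Q'=-\bar PQ$, $(\sigma^2\bar P)'=\sigma^2Q$ and $Q(0)=1$ we get $0<Q\le1$, $\bar P>0$, and global existence. The function $X=3-\bar\beta-\frac35\bar p$ satisfies
\[
 \dot X=(\tfrac15\bar p-\bar\beta)X+\tfrac3{25}\bar p^2 .
\]
As $\sigma\to0$, $X\to0$ and its coefficient tends to $-3$. Variation of constants gives $X>0$. Thus $\bar p\ge\frac{10}3$ would imply $\bar\beta<1$ and $\dot{\bar p}<0$, so $\bar p$ never reaches $\frac{10}3$. The positivity statements follow from $\bar k=\bar p(3-\bar\beta)$ and $\bar Q=\frac16-\frac{\sigma^2}{60}+O(\sigma^4)$.

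Since $35\beta^2-81\beta+48$ has no real root,
\[
 \bar p\bar\beta\le\tfrac53\bar\beta(3-\bar\beta)\le\tfrac87(\bar\beta+2).
\]
Hence $\sigma^2\bar a\le\frac87\sigma^2\bar p(\bar\beta+2)=\frac87(\sigma^3\bar p)'$, which proves the bound on $I$.

Finally, $\mathcal E=p-2-2\log(p/2)+\beta-1-\log\beta$ is proper on $(0,\infty)^2$ and vanishes only at $(2,1)$. Along \eqref{sys},
\begin{equation}\label{lyap}
 \dot{\mathcal E}=-(\beta-1)^2\Big(1-\frac{r^2}{2\beta}\Big).
\end{equation}
For the core the last factor is absent, and $\dot{\bar\beta}=2-\bar p$ when $\bar\beta=1$. LaSalle's principle gives the limit.
\end{proof}

\subsection{Interior and exterior estimates}

\begin{lemma}[Interior]\label{int}
For every $\epsilon>0$ there is $R$ such that, for all small $\kappa$, the solution $\Phi$ exists and is positive on $[0,3]$, and $|q|+|\dot q|\le\epsilon$ on $[R\kappa,3]$.
\end{lemma}

\begin{proof}
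Take a small sublevel set of $\mathcal E$ contained in $\{\beta>\frac12\}$. Choose $R$ so that the core orbit is in its interior at $\sigma=R$. Since $G\to\bar Q$ in $C^2([0,R])$, the same holds for $(p,\beta)$ at $r=R\kappa$. By \eqref{lyap} the orbit stays in this set up to $r=1$. On $[1,3]$ use continuous dependence near the solution $q=0$ of \eqref{qeq}.
\end{proof}

\begin{lemma}[Exterior]\label{ext}
Let $\Phi$ be a smooth solution on $[0,\infty)$ with $|q|\le\frac12$ on $[1,\infty)$. Put $M(r)=\sup_{[r,\infty)}|q|$. Then
\[
 |\dot q|\le6r^{-2}M(r)\quad(r\ge1),\qquad q\ne0\ \text{ and }\ 0<\dot q/q\le9r^{-2}\quad(r\ge3).
\]
\end{lemma}

\begin{proof}
We have $1\le p\le3$ and $b\le2-r^2/2$, so $\rho(r')/\rho(r)\le(r'/r)^2e^{(r^2-r'^2)/4}$ for $r'\ge r\ge1$. By \eqref{qeq}, $\rho\dot q$ has a limit at infinity. The limit is zero because $q$ is bounded. Hence
\[
 \dot q(r)=\int_r^\infty\frac{\rho(r')}{\rho(r)}\,(pq)(r')\,\frac{dr'}{r'},
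\]
which gives the first bound. For $r'\ge r\ge3$ it follows that $|q(r')-q(r)|\le M(r)/3$, so $|q(r)|\ge\frac23M(r)$. Here $M(r)>0$, since otherwise $q\equiv0$ by uniqueness. Thus $q$ has one sign on $[3,\infty)$, and the integral formula gives $\dot q$ the same sign.
\end{proof}

\begin{proposition}[Uniform comparison with the core]\label{unif}
Let $(\Phi_n)$ be admissible, and evaluate barred functions at $\sigma=r/\kappa$.
\begin{enumerate}
\item[(i)] For every $\epsilon>0$ there is $R$ such that $|p-2|+|h-2|+|a-4|+|k-4|\le\epsilon$ on $[R\kappa,\infty)$ for all large $n$.
\item[(ii)] The ratios $p/\bar p$, $h/\bar h$, $a/\bar a$, $k/\bar k$ tend to $1$ uniformly on $(0,\infty)$.
\end{enumerate}
In particular, for large $n$ the functions $p,h,a,k$ are positive and bounded.
\end{proposition}

\begin{proof}
By Lemmas~\ref{int} and~\ref{ext}, $q$, $\dot q$ and $r^2\dot q$ are small on $[R\kappa,\infty)$. So (i) follows from \eqref{ids}. The barred functions have the same limits $(2,2,4,4)$, so the ratios are near $1$ for $\sigma\ge R$. On $[0,R]$, the functions
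\[
 p/\sigma^2=2G,\quad h/\sigma^2=6G+2\sigma G',\quad k/\sigma^4=-2G'/\sigma,\quad a/\sigma^4=-8G'/\sigma-2G''
\]
converge uniformly to their barred versions, which are positive.
\end{proof}

\subsection{Zeros of the scaling mode}

For a nonzero real solution of $\ddot\eta+b\dot\eta+W\eta=0$, the Pr\"ufer angle is a continuous function $\theta_\eta$ with $\cot\theta_\eta=\dot\eta/\eta$. It satisfies
\[
 \dot\theta_\eta=\mathcal R_W(\theta_\eta),\qquad
 \mathcal R_W(\theta)=\cos^2\theta+b\sin\theta\cos\theta+W\sin^2\theta,
\]
and it crosses multiples of $\pi$ only upwards.

Apply this to $q$, with $W=p$ and $\theta_q(0+)=\pi/2$. Near the origin $q<0<\dot q$, so $\theta_q>\pi/2$ there. Since $p>0$, odd multiples of $\pi/2$ are also crossed only upwards. Hence the zeros of $\dot q=r^2\Lambda\Phi$ are simple, and
\begin{equation}\label{zero}
 \theta_q=j\pi+\tfrac\pi2\quad\text{at the $j$th zero of }\dot q .
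\end{equation}
By Lemma~\ref{int}, for large $R$ and small $\kappa$,
\begin{equation}\label{rot}
 \dot\theta_q\ge1-\tfrac12|b|\ge\tfrac13\quad\text{on }[R\kappa,1].
\end{equation}
For an admissible sequence, Lemma~\ref{ext} shows that $\dot q$ has no zero in $[3,\infty)$. So $N=N_n$ is finite, and
\begin{equation}\label{end}
 \theta_q(3)-(N+1)\pi\in[\tfrac\pi4,\tfrac\pi2).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{P1}]
Let $\kappa_0$ be so small that Lemma~\ref{int} applies for $\kappa\le\kappa_0$ and gives $|q(3)|\le\frac14$. The angle $\theta_q(3)$ is continuous in $\kappa\in(0,\kappa_0]$. By \eqref{rot} it tends to infinity as $\kappa\to0$. So for each large $n$ there is a compact interval $J_n$ of values of $\kappa$ on which $\theta_q(3)-(n+1)\pi$ stays in $[\frac\pi4,\frac\pi2]$ and takes both end values.

Put $Z=r^2\dot q/q$. For $\kappa\in J_n$ we have $Z(3)\in[0,9]$, and both end values occur. As long as $0\le Z\le9$ for $r\ge3$, the solution continues, with $0<|q|\le e^{1/2}|q(3)|<\frac12$. Moreover
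\[
 \dot Z=(2-b)Z-Z^2/r^2-pr^2 .
\]
The right side is negative at $Z=0$, and is at least $\frac32r^2-9>0$ at $Z=9$. Hence the values of $\kappa$ for which $Z$ leaves $[0,9]$ through $0$, and those for which it leaves through $9$, form two disjoint, nonempty, relatively open subsets of $J_n$. By connectedness, $0<Z<9$ on $[3,\infty)$ for some $\kappa_n\in J_n$.

By \eqref{zero}, this solution has $N_n=n$. Since $\theta_q(3)$ is locally bounded in $\kappa$, we have $\kappa_n\to0$. Now \eqref{adm} follows from Lemma~\ref{int} and $|q|\le e^{1/2}|q(3)|$.
\end{proof}

\begin{remark}[Labelling of the matched profiles]\label{label}
This remark is not used later. Put $\omega=\sqrt7/2$. We claim that $\pi N_n+\omega\log\kappa_n$ converges for every admissible sequence. In \cite{LSZ} the labels are fixed by requiring $n\pi+\omega\log\kappa_n$ to stay within $\pi/4$ of a constant. So the claim implies that $N_n-n$ is eventually constant.

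By \eqref{qeq}, $\zeta=\dot q+(\frac12+i\omega)q$ satisfies $\dot\zeta/\zeta=-\frac12+i\omega+O(|\zeta|+r^2)$. For small $\epsilon,r_1$ and $R$ as in Lemma~\ref{int}, we get $|\zeta|\lesssim\epsilon(r/R\kappa)^{-1/4}$ on $[R\kappa,r_1]$. Hence $\arg\zeta$ increases on this interval by $\omega\log(r_1/R\kappa)+O(\epsilon+r_1^2)$. Its initial value converges, because $G\to\bar Q$. By Lemma~\ref{ext}, subsequences of $q/q(3)$ converge in $C^1_{\rm loc}(0,\infty)$ to solutions of $\ddot\eta+(1-r^2/2)\dot\eta+2\eta=0$ with $\eta(3)=1$ and $\eta,\dot\eta$ bounded at infinity. There is only one such solution, since a nonzero Wronskian is a multiple of $e^{r^2/4}/r$. By \eqref{end}, $\arg\zeta(r_1)-\pi N_n$ therefore converges. As $\epsilon$ and $r_1$ are arbitrarily small, the claim follows.
\end{remark}

\section{Spectral analysis and linearized flow}\label{s:spec}

From now on $(\Phi_n)$ is admissible and $n$ is large.

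\subsection{Closed realization and spherical harmonics}

Write $L=L_0-\mathcal K$, where
\[
 L_0=-\Delta+\tfrac12\Lambda,\qquad \mathcal Kf=\mathcal B(U,f)+\mathcal B(f,U),\qquad
 \mathcal B(f,g)=\nabla\cdot(f\nabla\Delta^{-1}g).
\]
We use three standard facts about strongly continuous semigroups.
\begin{enumerate}
\item[(a)] The semigroup $S_0(s)f=e^{-s}(e^{(1-e^{-s})\Delta}f)(e^{-s/2}\,\cdot)$ on $L^2$ has generator $-L_0$. Its domain is $\{f\in L^2\cap H^2_{\rm loc}:L_0f\in L^2\}=\Y$ \cite{Met,MPRS}.
\item[(b)] Suppose $\mathcal K:\Y\to L^2$ is bounded and $\int_0^{s_0}\|\mathcal KS_0(s)f\|_2ds\le\frac12\|f\|_2$ on $\Y$ for some $s_0>0$. Then $-L_0+\mathcal K$, with domain $\Y$, generates a semigroup $S$, and $S(s)-S_0(s)=\int_0^sS(s-s')\mathcal KS_0(s')\,ds'$ on $\Y$ \cite[Section~III.3]{EN}.
\item[(c)] Suppose $-L$ generates $S$, and $S(s)$ has essential norm at most $e^{-s/4}$. Let $\gamma<\frac14$. Then the spectrum of $L$ in $\{\Re z\le\gamma\}$ consists of finitely many eigenvalues of finite algebraic multiplicity, and $\|S(s)\|\le Ce^{-\gamma s}$ on the kernel of their Riesz projection \cite[Corollary~IV.2.11 and Section~V.3]{EN}.
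\end{enumerate}

\begin{lemma}[The linearized flow]\label{semi}
The operator $-L$, with domain $\Y$, generates a semigroup $S$, and the conclusion of {\rm(c)} holds. Moreover $U,\partial_jU\in\Y$ and $L\partial_jU=-\frac12\partial_jU$.
\end{lemma}

\begin{proof}
By Proposition~\ref{unif}, $P=O(r^{-1})$, $U=O(r^{-2})$ and $U'=O(r^{-3})$. Also $\nabla\Delta^{-1}$ maps $L^2$ into $L^6\cap H^1_{\rm loc}$. Hence
\[
 \mathcal Kf=2Uf+P\partial_rf+\nabla U\cdot\nabla\Delta^{-1}f
\]
is bounded from $H^1$ to $L^2$. By Rellich's theorem and the decay of the coefficients, it is compact from $H^2$ to $L^2$. Thus $\mathcal KS_0(s)$ is compact on $L^2$, with norm $O(s^{-1/2})$ as $s\to0$. So (b) applies. By dominated convergence, $S(s)-S_0(s)$ sends weakly null sequences to null sequences, and is therefore compact. Since $\|S_0(s)\|\le e^{-s/4}$, (c) applies.

Equation \eqref{U} gives $\Delta U\in L^2$, so $U\in\Y$. Differentiating \eqref{U} gives $L\partial_jU=-\frac12\partial_jU$. Hence $L_0\partial_jU\in L^2$, and $\partial_jU\in\Y$ by (a).
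\end{proof}

The operator $L$ commutes with rotations. In $\{\Re z<\frac14\}$ it therefore suffices to study eigenfunctions and generalized eigenfunctions of the form $f(r)Y$, where $Y$ is a spherical harmonic of degree $l$. They are smooth by elliptic regularity, and bounded because $H^2\subset L^\infty$. We have $L(fY)=(L_lf)Y$, where for $l\ge1$
\begin{align}
 L_lf&=-f''-\frac2rf'+\frac{l(l+1)}{r^2}f+\frac12\Lambda f-2Uf-Pf'-U'w',\label{Ll}\\
 w&=-\frac1{2l+1}\Big(r^{-l-1}\int_0^rf(r')r'^{\,l+2}dr'+r^l\int_r^\infty f(r')r'^{\,1-l}dr'\Big).\label{w}
\end{align}

\subsection{The radial spectrum}

Let $\mathcal A$ be the Friedrichs realization in $\mathcal H=L^2((0,\infty),r^5\rho\,dr)$ of
\[
 \mathcal Ag=-g''+\Big(\frac r2-\frac4r-P\Big)g'+(1-6\Phi-U)g .
\]
After conjugation by $(r\rho)^{1/2}$, it is a Schr\"odinger operator with potential $r^2/16+O(1)$ on radial functions in $\R^5$. So it has compact resolvent, and its eigenfunctions are smooth with $g(0)\ne0$. By Sturm's oscillation theorem \cite[Chapter~10]{Zettl}, its eigenvalues are simple and the $j$th eigenfunction has exactly $j-1$ zeros.

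For $\eta=r^2g$, the equation $\mathcal Ag=\lambda g$ reads
\begin{equation}\label{eta}
 \ddot\eta+b\dot\eta+W_\lambda\eta=0,\qquad W_\lambda=p+h-2+\lambda r^2 .
\end{equation}

\begin{lemma}[Radial count and gap]\label{gap}
The number $-1$ is the $(N+1)$st eigenvalue of $\mathcal A$, with eigenfunction $\Lambda\Phi$. The next eigenvalue is positive.
\end{lemma}

\begin{proof}
Differentiating \eqref{qeq} shows that $\xi=\dot q=r^2\Lambda\Phi$ solves \eqref{eta} with $\lambda=-1$. The function $\Lambda\Phi$ is smooth, and it and its derivative are polynomially bounded. So it is an eigenfunction, with $N$ zeros.

Suppose that, along a subsequence, the next eigenvalue $\lambda$ lies in $(-1,0]$. Let $g$ be its eigenfunction. Then $\eta=r^2g$ has $N+1$ zeros. Normalize $\theta_\xi$ and $\theta_\eta$ to start at $\operatorname{arccot}2\in(0,\frac\pi2)$. Put $r_*=\frac12e^{-3\pi}$. By \eqref{rot}, $\xi$ has a zero $r_n\in[r_*,\frac12]$, and \eqref{zero} gives
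\begin{equation}\label{quarter}
 \theta_q(r_n)-\theta_\xi(r_n)=\tfrac\pi2 .
\end{equation}

\emph{Step 1. From the origin, $\eta$ follows $\xi$.} By Proposition~\ref{unif}(i) we can fix $R$ so that
\[
 |\partial_\theta\mathcal R_{W_{-1}}|\le\big(b^2+(W_{-1}-1)^2\big)^{1/2}\le\tfrac32\quad\text{on }[R\kappa,1].
\]
Thus $\delta=\theta_\eta-\theta_\xi$ satisfies $|\dot\delta|\le\frac32|\delta|+r^2$ there. On $0\le\sigma\le R$, the functions $g/g(0)$ and $\Lambda\Phi/\Lambda\Phi(0)$ solve the same regular initial value problem in $\sigma$, with spectral parameters $\lambda\kappa^2$ and $-\kappa^2$. They differ by $O(\kappa^2)$ in $C^1$ and converge to a nonzero solution of the limiting equation. Hence $\delta(R\kappa)=O(\kappa^2)$, and Gronwall's inequality gives
\begin{equation}\label{inner}
 |\delta(r_n)|\le2r_n^2+O(\kappa^{1/2})\le\tfrac12+o(1).
\end{equation}

\emph{Step 2. Comparison with $q$ on $[3,\infty)$.} Since $\lambda\le0$, we have $W_\lambda\le p+o(1)$ uniformly on $[r_*,\infty)$. Fix $0<\epsilon\le\frac14$ and put $\chi=|q|r^\epsilon$. For $r\ge3$ we have $b\le-\frac52$ and $0<\dot q/q\le1$. So for large $n$,
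\[
 \ddot\chi+b\dot\chi+W_\lambda\chi=\big[\epsilon(\epsilon+b+2\dot q/q)+W_\lambda-p\big]\chi<0 .
\]
The function $J=\rho\eta(\dot\eta-\eta\dot\chi/\chi)$ is then increasing, because
\[
 \dot J=\rho(\dot\eta-\eta\dot\chi/\chi)^2-\rho\eta^2(\ddot\chi+b\dot\chi+W_\lambda\chi)/\chi>0 .
\]
It is integrable with respect to $dr/r$, since $g$ has finite energy. Hence $J<0$ on $[3,\infty)$. So $\eta$ has no zero there, and $\dot\eta/\eta<\dot q/q+\epsilon$. In particular $\theta_\eta(3)$ lies in $((N+1)\pi,(N+2)\pi)$, as $\theta_q(3)$ does by \eqref{end}. Therefore $\theta_\eta(3)\ge\theta_q(3)-\epsilon$.

\emph{Step 3. Conclusion.} On $[r_*,3]$, the difference $\delta_1=\theta_q-\theta_\eta$ satisfies $\dot\delta_1\ge-C|\delta_1|-o(1)$. Integrate backwards from $r=3$. Since $\epsilon$ is arbitrary, we get $\theta_\eta(r_n)\ge\theta_q(r_n)-o(1)$. With \eqref{quarter} this gives $\delta(r_n)\ge\frac\pi2-o(1)$, contradicting \eqref{inner}.
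\end{proof}

\begin{lemma}[Transfer to the density]\label{transfer}
In $\{\Re z<\frac14\}$, the eigenvalues of $L$ on radial functions are exactly those of $\mathcal A$, and they are algebraically simple. The eigenfunction at $-1$ is $\Lambda U$.
\end{lemma}

\begin{proof}
Let $\mathcal Mf=\frac1{2r^3}\int_0^rf(r')r'^2dr'$. Since $|\mathcal Mf|\lesssim r^{-3/2}\|f\|_2$, the map $\mathcal M:L^2_{\rm rad}\to\mathcal H$ is bounded. It is injective, with $f=6g+2rg'$ for $g=\mathcal Mf$. Its range contains $C_c^\infty(0,\infty)$, so it is dense.

If $f\in\Y$ is radial, then $g$ and $rg'$ are bounded, so $g$ has finite energy. Integrate
\[
 Lf=-\nabla\cdot\big(\nabla f-\tfrac12yf+f\nabla\Delta^{-1}U+U\nabla\Delta^{-1}f\big)-\tfrac12f
\]
over a ball, using $\partial_r\Delta^{-1}f=2rg$. This gives
\[
 \mathcal MLf=-\tfrac1{2r}\big(f'-\tfrac r2f+Pf+2rUg\big)-\tfrac12g=\mathcal Ag\quad\text{on }(0,\infty).
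\]
In five dimensions $C_c^\infty(0,\infty)$ is dense in the energy space, so $g\in D(\mathcal A)$. Thus $\mathcal M$ sends Jordan chains of $L$ injectively to Jordan chains of $\mathcal A$, which is self-adjoint with simple spectrum.

Conversely, let $\mathcal Ag=\lambda g$ with $g\ne0$ and $\lambda<\frac14$. The functional $f\mapsto\langle\mathcal Mf,g\rangle_{\mathcal H}$ is bounded and nonzero on $L^2_{\rm rad}$, and it annihilates the range of $L-\lambda$. So $\lambda$ is in the radial spectrum of $L$. By Lemma~\ref{semi} it is an eigenvalue. For $\lambda=-1$ the eigenfunction is $(6+2r\partial_r)\Lambda\Phi=\Lambda U$.
\end{proof}

\subsection{The translation sector}\label{s:one}

\begin{proposition}[Degree one]\label{one}
Let $fY\in\Y$ be smooth and of degree one. Suppose that $(L_1-z)f=\alpha U'$, with $\alpha\in\mathbb C$ and $\Re z<\frac14$. Then $f$ is a multiple of $U'$.
\end{proposition}

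\begin{proof}
\emph{Step 1. A local equation.} Put $D_3=\partial_r+3/r$ and $K=-2r\Phi'=k/r^2>0$. Then $K=3P/r-U$ and $D_3K=-U'$. Let $g=r^{-3}\int_0^rf(r')r'^3dr'$. Then $f=D_3g$, and $g=r(w/r)'$ by \eqref{w}. Set
\[
 \mathcal Dg=-g''+\Big(\frac r2-\frac2r-P\Big)g'+\Big(\frac6{r^2}+\frac12-\frac{2P}r-U\Big)g .
\]
Using $P'=U-2P/r$, expansion gives
\[
 D_3\mathcal Dg=L_1f+U'w'-U'g-Kg/r,\qquad D_3(Kw/r)=-U'w/r+Kg/r .
\]
Since $w'=g+w/r$, their sum is $D_3(\mathcal Dg+Kw/r)=L_1f$. The kernel $r^{-3}$ of $D_3$ is excluded by regularity at the origin. Hence
\[
 \mathcal Dg+Kw/r=zg-\alpha K,\qquad \mathcal DK=(2\Phi-\tfrac12)K .
\]
The second identity is the first one for $f=-U'$, where $g=K$, $w=-P$, $z=-\frac12$ and $\alpha=0$.

Now define
\[
 m=r^3\rho K^2,\qquad \psi=m\,(g/K)'=r^3\rho\,(Kf+U'g).
\]
We have $K\mathcal Dg-g\mathcal DK=-\psi'/(r^3\rho)$, so
\[
 -\psi'/m=(z+\tfrac12-2\Phi)\,g/K-w/r-\alpha .
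\]
Differentiate, and use $(w/r)'=g/r=-2\Phi'g/K$. The nonlocal term cancels, and we obtain
\begin{equation}\label{psi}
 -\psi''+\Big(\frac Br-\frac r2\Big)\psi'+2\Phi\psi=\Big(z+\frac12\Big)\psi,\qquad B=p-4+\frac{2a}k .
\end{equation}
Here we used $m'/m=B/r-r/2$.

\emph{Step 2. The barrier.} Let $\chi=e^{-r^2/8}$. The function $\psi$ vanishes at the origin and is $O(r^Ce^{-r^2/4})$ at infinity. If $\psi\ne0$, then $|\psi|/\chi$ has a positive maximum at some $r_1\in(0,\infty)$. Multiply $\psi$ by a constant so that $\psi(r_1)=\chi(r_1)$. Then $\Re\psi'=\chi'$ and $\Re\psi''\le\chi''$ at $r_1$. The real part of \eqref{psi} gives
\[
 \Re z\ge\frac{r^2}{16}+2\Phi-\frac{B+1}4\quad\text{at }r=r_1 .
\]
For $r\ge R\kappa$ with $R$ large, $p$ is near $2$ and $B$ is near $0$, by Proposition~\ref{unif}(i). The right side is then at least $\frac12\sqrt p-\frac14(B+1)>\frac14$. For $r\le R\kappa$, Proposition~\ref{unif}(ii) shows that $B$ is bounded while $\Phi\gtrsim\kappa^{-2}\to\infty$. In both cases $\Re z>\frac14$, a contradiction. Hence $\psi=0$, so $g$ is a multiple of $K$ and $f$ is a multiple of $U'$.
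\end{proof}

\subsection{Higher angular modes}\label{s:high}

For $l\ge2$, differentiating \eqref{w} gives $|w'|\le E|f|$, where
\[
 E\varphi=\frac35\,r^{-4}\int_0^r\varphi(r')r'^4dr'+\frac12\,r\int_r^\infty\varphi(r')\frac{dr'}{r'} .
\]
All these degrees are therefore controlled by the single operator
\[
 \mathcal L\varphi=-\varphi''-\frac2r\varphi'+\frac6{r^2}\varphi+\frac12\Lambda\varphi-2U\varphi-P\varphi'-|U'|E\varphi .
\]

\begin{lemma}[A supersolution]\label{barrier}
Let $A=104\sup\bar a$. For large $n$, the function
\[
 \varphi(r)=\frac{\bar a(r/\kappa)}{r^2}+\frac Ar
\]
satisfies $\mathcal L\varphi>\frac14\varphi$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
\emph{Step 1. The first term.} Let $\varphi_1=\bar a/r^2$ and $\nu=\dot\varphi_1/\varphi_1$. From $\bar a=\bar p^2\bar\beta$ and the core system,
\[
 \nu=\bar\beta-1-\bar p,\qquad \dot\nu+\nu^2+\nu+\bar p\nu=2\bar\beta-3\bar p\bar\beta+\bar p .
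\]
Since $\bar a=-\sigma^3Q'$, we also have $rE\varphi_1=\frac35I+\frac12\bar h$. Hence
\[
 \frac{r^2\mathcal L\varphi_1}{\varphi_1}
 =6-(\dot\nu+\nu^2+\nu)-p\nu-2h-\frac a{\bar a}\Big(\frac35I+\frac12\bar h\Big)+r^2\Big(1+\frac\nu2\Big).
\]
By Lemma~\ref{core}, $-\frac{13}3\le\nu\le2$, and $\bar h,I\le3\bar p$. By Proposition~\ref{unif}(ii), replacing $p,h,a$ by $\bar p,\bar h,\bar a$ therefore costs only $o(1)\bar p$, uniformly in $r$. After this replacement, \eqref{corebd} shows that the terms without $r^2$ add up to
\[
 (3-\bar\beta)\Big(2-\frac{\bar p}2\Big)+\frac{\bar p}2-\frac35I
 \ \ge\ \Big(\frac15+\frac12-\frac{24}{35}\Big)\bar p=\frac{\bar p}{70}.
\]
So for large $n$,
\[
 r^2(\mathcal L-\tfrac14)\varphi_1\ge\Big(\frac{\bar p}{80}-2r^2\Big)\varphi_1 .
\]

\emph{Step 2. The second term.} Since $E(1/r)=\frac{13}{20}$,
\[
 r^2(\mathcal L-\tfrac14)\frac1r=\Big(\frac{r^2}4+\Gamma\Big)\frac1r,\qquad \Gamma=6+p-2h-\frac{13}{20}a .
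\]
By Proposition~\ref{unif}, $\Gamma$ is uniformly bounded, is near $6$ for small $\sigma$, and is near $\frac75$ for large $\sigma$. Fix $R$ so that, for large $n$, $\Gamma\ge0$ when $\sigma\notin[1/R,R]$, and $\bar p\ge1$ when $\sigma\ge R$.

\emph{Step 3. The sum.} We have shown that
\[
 r^4(\mathcal L-\tfrac14)\varphi\ge\bar a\Big(\frac{\bar p}{80}-2r^2\Big)+Ar\Big(\frac{r^2}4+\Gamma\Big).
\]
For $\sigma\le R$, the ratio $r^2/\bar p=\kappa^2/(2\bar Q)$ tends to zero uniformly. So the first term is at least $\bar a\bar p/160$. The second term is nonnegative for $\sigma<1/R$. On $[1/R,R]$ it is $O(\kappa)$, while $\bar a\bar p$ is bounded below. Thus the sum is positive for $\sigma\le R$.

For $\sigma\ge R$ we have $\Gamma\ge0$. If $r\le\frac1{13}$, the first term is positive. If $r>\frac1{13}$, then $Ar^3/4>2\bar ar^2$. The sum is again positive.
\end{proof}

\begin{proposition}[Degrees $l\ge2$]\label{high}
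In each degree $l\ge2$ there is no eigenvalue with $\Re z\le\frac14$, and $\frac14+i\R$ belongs to the spectrum.
\end{proposition}

\begin{proof}
Let $L_lf=zf$ with $0\ne fY\in\Y$. Then $f$ is bounded, and
\[
 r^2|f(r)|^2\le2\int_r^\infty|f||f'|\,r'^2dr'\to0\quad(r\to\infty).
\]
Since $\varphi\ge A/r$, the ratio $|f|/\varphi$ tends to zero at both ends of $(0,\infty)$. Multiply $f$ by a constant so that $|f|\le\varphi$ everywhere and $f(r_1)=\varphi(r_1)$ at some point $r_1$. At $r_1$ we have $\Re f'=\varphi'$, $\Re f''\le\varphi''$ and $|w'|\le E\varphi$. As $l(l+1)\ge6$, \eqref{Ll} gives
\[
 (\Re z)\,\varphi(r_1)=\Re(L_lf)(r_1)\ge\mathcal L\varphi(r_1)>\tfrac14\varphi(r_1).
\]

For the last claim, take $\tau\in\R$ and $0\ne\chi\in C_c^\infty(1,2)$. The functions
\[
 f_j=j^{-1/2}\chi(j^{-1}\log r)\,r^{-3/2+2i\tau}\,Y
\]
have constant $L^2$ norm and tend weakly to zero in $H^2$. Each of $\Delta f_j$, $(\frac12\Lambda-\frac14-i\tau)f_j$ and $\mathcal Kf_j$ tends to zero in $L^2$, the last by compactness. So $(L-\frac14-i\tau)f_j\to0$.
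\end{proof}

\subsection{The full unstable spectrum}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Lemma~\ref{semi}, only eigenvalues occur in $\{\Re z<\frac14\}$. Proposition~\ref{high} settles all $l\ge2$. In degree one, Proposition~\ref{one} with $\alpha=0$ leaves only the eigenvalue $-\frac12$, with eigenfunctions $\partial_jU$. The case $\alpha=1$, $z=-\frac12$ rules out a Jordan chain. By Lemmas~\ref{gap} and~\ref{transfer}, the radial eigenvalues with $\Re z\le0$ are $-1$ and $N$ real numbers below $-1$, all algebraically simple. Finally, only finitely many eigenvalues have $\Re z\le\frac18$, which gives some $\delta_n\in(0,\frac18]$.
\end{proof}

\section{Nonlinear stability}\label{s:nl}

Fix a large $n$. All functions in this section are real. Fix $0<\gamma<\gamma'<\delta_n$. By Lemma~\ref{semi} and Theorem~\ref{T1},
\begin{equation}\label{dich}
 \|S(s)(1-\Pi)\|\le Ce^{-\gamma's},\qquad \|(S(s)|_{E^{\rm u}})^{-1}\|\le Ce^{-s/2}\qquad(s\ge0).
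\end{equation}

\subsection{The renormalized flow}

For $\vartheta=(\alpha,x_*)\in\R\times\R^3$ put $\G_\vartheta f(y)=e^{2\alpha}f(e^\alpha y+x_*)$ and $T=e^{2\alpha}$. Write
\begin{equation}\label{sim}
 u(t,x)=\frac1{T-t}\,[U+\varepsilon(s)]\Big(\frac{x-x_*}{\sqrt{T-t}}\Big),\qquad s=\log\frac T{T-t}.
\end{equation}
The Duhamel form of \eqref{KS} with datum $u_0$ becomes
\begin{equation}\label{duh}
 \varepsilon=S_0(\cdot)\varepsilon_0+\mathcal I(U,\varepsilon)+\mathcal I(\varepsilon,U)+\mathcal I(\varepsilon,\varepsilon),
 \qquad \varepsilon_0=\G_\vartheta u_0-U,
\end{equation}
where $\mathcal I(f,g)(s)=\int_0^sS_0(s-s')\mathcal B(f,g)(s')\,ds'$.

\begin{lemma}[The time-$\tau$ map]\label{loc}
There is $\tau>0$ such that \eqref{duh} has a solution on $[0,\tau]$ for all $\varepsilon_0$ in a small ball of $L^2$. The map $\mathcal F:\varepsilon_0\mapsto\varepsilon(\tau)$ is smooth from this ball to $H^2$, with bounded second derivative, $\mathcal F(0)=0$ and $D\mathcal F(0)=S(\tau)$. If $\varepsilon_0$ is small in $H^2$, then $\varepsilon\in C([0,\tau];H^2)$ and $\sup_s\|\varepsilon(s)\|_{H^2}\lesssim\|\varepsilon_0\|_{H^2}$.
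\end{lemma}

\begin{proof}
Since $\|\nabla\Delta^{-1}g\|_6\lesssim\|g\|_2$, H\"older's inequality, the product rule and interpolation give
\[
 \|f\nabla\Delta^{-1}g\|_{3/2}\lesssim\|f\|_2\|g\|_2,\qquad
 \|f\nabla\Delta^{-1}g\|_{W^{2,3/2}}\lesssim\|f\|_{H^2}\|g\|_2+\|f\|_2\|g\|_{H^2}.
\]
The $L^{3/2}\to L^2$ bounds for the heat kernel then give, for $0<s\le1$,
\begin{align}
 \|S_0(s)\mathcal B(f,g)\|_2+s\|S_0(s)\mathcal B(f,g)\|_{H^2}&\lesssim s^{-3/4}\|f\|_2\|g\|_2,\label{b1}\\
 \|S_0(s)\mathcal B(f,g)\|_{H^2}&\lesssim s^{-3/4}\big(\|f\|_{H^2}\|g\|_2+\|f\|_2\|g\|_{H^2}\big).\label{b2}
\end{align}
Let $\mathcal X$ be the space of $\varepsilon\in C([0,\tau];L^2)\cap C((0,\tau];H^2)$ with finite norm $\sup_s(\|\varepsilon\|_2+s\|\varepsilon\|_{H^2})$. Let $\mathcal X'=C([0,\tau];H^2)\subset\mathcal X$. The bilinear map $\mathcal I$ has norm $O(\tau^{1/4})$ on both spaces. For the $H^2$ part of the $\mathcal X$ norm, use \eqref{b1} for $s'<s/2$ and \eqref{b2} for $s'>s/2$. Also $S_0(\cdot)$ maps $L^2$ to $\mathcal X$ and $H^2$ to $\mathcal X'$.

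Choose $\tau$ so that $\varepsilon\mapsto\mathcal I(U,\varepsilon)+\mathcal I(\varepsilon,U)$ has norm at most $\frac12$ on both spaces. The implicit function theorem solves \eqref{duh} smoothly near $0$ in each, and the two solutions agree by local uniqueness in $\mathcal X$. The derivative at $0$ solves the linear part of \eqref{duh}. For $\varepsilon_0\in\Y$ this solution is $S(\cdot)\varepsilon_0$, and by density the same holds for all $\varepsilon_0\in L^2$.
\end{proof}

Estimate \eqref{b1} also holds for the heat semigroup. With Gronwall's inequality it shows that solutions of \eqref{KS} are unique in $C([0,T);L^2)$.

The maps $\G_\vartheta$ form a group that acts continuously on $L^2$ and on $H^2$. For $f\in\Y$,
\[
 \partial_\alpha\G_\vartheta f=\Lambda\G_\vartheta f=\G_\vartheta(\Lambda f-x_*\cdot\nabla f),\qquad
 \nabla_{x_*}\G_\vartheta f=\G_\vartheta\nabla f .
\]
So the group also acts continuously on $\Y$, and $\|\G_\vartheta-\G_{\vartheta'}\|_{\Y\to L^2}\lesssim|\vartheta-\vartheta'|$ locally. It follows that
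\begin{equation}\label{C1act}
 (\vartheta,f)\mapsto\G_\vartheta f\quad\text{is $C^1$ from $\R^4\times\Y$ to $L^2$.}
\end{equation}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{T2} and Corollary~\ref{C1}]
Let $\mathcal Z=V_n\oplus E^{\rm geo}$. Since $E^{\rm u}\subset\Y$, we have the topological direct sum $\Y=\mathcal Z\oplus\Span\{\phi_1,\dots,\phi_N\}$. Let $\ell$ be the Banach space of sequences $\mathbf e=(e_j)_{j\ge0}$ in $L^2$ with finite norm $\sup_je^{\gamma\tau j}\|e_j\|_2$.

\emph{Step 1. The implicit function theorem.} For $v_0\in\mathcal Z$, $\vartheta\in\R^4$, $c\in\R^N$ and $\mathbf e\in\ell$ near zero, define
\[
 \Psi(v_0;\vartheta,c,\mathbf e)=\Big(e_0+U-\G_\vartheta\big(U+v_0+\textstyle\sum_ic_i\phi_i\big),\ \big(e_{j+1}-\mathcal F(e_j)\big)_{j\ge0}\Big)\in L^2\times\ell .
\]
By \eqref{C1act} and Lemma~\ref{loc}, $\Psi$ is $C^1$ and $\Psi(0)=0$. Put $\mathsf S=S(\tau)$. The derivative of $\Psi$ in $(\vartheta,c,\mathbf e)$ at zero is
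\[
 (\vartheta,c,\mathbf e)\mapsto\big(e_0-\iota(\vartheta,c),\,(e_{j+1}-\mathsf Se_j)_{j\ge0}\big),\qquad
 \iota(\vartheta,c)=\alpha\Lambda U+x_*\cdot\nabla U+\textstyle\sum_ic_i\phi_i .
\]
By Theorem~\ref{T1}, $\iota$ is an isomorphism from $\R^{N+4}$ onto $E^{\rm u}$. By \eqref{dich}, the derivative is then invertible. Indeed, the unique preimage of $(f,(g_j))$ is
\[
 e_j=\mathsf S^j(1-\Pi)f+\sum_{i<j}\mathsf S^{j-i-1}(1-\Pi)g_i-\sum_{i\ge j}\mathsf S^{j-i-1}\Pi g_i,\qquad
 \iota(\vartheta,c)=\Pi(e_0-f).
\]
So near zero, the solutions of $\Psi=0$ form the graph of a $C^1$ map $v_0\mapsto(\vartheta,c,\mathbf e)$ that vanishes at $0$. It is Lipschitz on a small ball. Let $c_n(v_0)$ be its component $c$.

\emph{Step 2. Blow-up.} Let $u_0$ be given by \eqref{data}. Then $e_0=\G_\vartheta u_0-U$ is small in $H^2$ when $v_0$ is small, by continuity of the action. For $j\ge1$, Lemma~\ref{loc} gives
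\[
 \|e_j\|_{H^2}=\|\mathcal F(e_{j-1})\|_{H^2}\lesssim\|e_{j-1}\|_2\lesssim e^{-\gamma\tau j}\|v_0\|_\Y .
\]
Join the local solutions with data $e_j$. This gives a global solution $\varepsilon\in C([0,\infty);H^2)$ of \eqref{duh} with $\|\varepsilon(s)\|_{H^2}\lesssim e^{-\gamma s}$. Formula \eqref{sim} then defines the solution of \eqref{KS} on $[0,T)$ with datum $u_0$, and $\widetilde u(t)=\varepsilon(s)$ has the stated decay. Since $H^2\subset L^\infty$,
\[
 (T-t)\|u(t)\|_\infty\to\|U\|_\infty,\qquad (T-t)u(t,x_*)\to U(0)>0 .
\]
This proves the first two assertions of Corollary~\ref{C1}. Restricting to $v_0\in V_n$ proves Theorem~\ref{T2}.

\emph{Step 3. Translations and dilations.} By the local uniqueness in Step~1, a datum $u_0$ near $U$ in $\Y$ lies on the graph exactly when, for some small $\vartheta$, the $\mathcal F$-orbit of $\G_\vartheta u_0-U$ is small in $\ell$. By the group law and the continuity of the action on $\Y$, the graph near $U$ is therefore invariant under $\G_\vartheta$ for small $\vartheta$. The $E^{\rm geo}$ component of $\G_\vartheta u_0-U$ is $C^1$ in $(\vartheta,u_0)$ by \eqref{C1act}, and its $\vartheta$-derivative at $(0,U)$ is invertible. So each point of the graph near $U$ is moved by a small $\G_\vartheta$ to a point of the graph with $v_0\in V_n$. This proves the last assertion of the corollary.
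\end{proof}

\end{document}
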